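\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cN{\mathcal{N}}
\def\cU{\mathcal{U}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fii{\mathfrak{i}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}
\def\fr{\mathfrak{r}}
\def\fsl{\mathfrak{sl}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\pagestyle{plain}

\title{Invariant subalgebras of affine vertex algebras at all levels}
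\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be an $n$-dimensional complex Lie algebra with a nondegenerate, symmetric, invariant form $B$. For every level $k$ and every group $G$ of automorphisms of $(\fg,B)$, we determine whether $V_k(\fg,B)^G$ is strongly finitely generated. For $k\neq 0$ this holds exactly when the classical invariant ring of $n$ copies of $\fg$ is finitely generated, and the weights of the generators have an explicit bound independent of $k$. For $k=0$ it holds exactly when $G$ is finite and $(g-1)\fg$ generates a perfect ideal for each $g\in G$. For reductive $G$, we extend the classification to degenerate forms.
\end{abstract}

\keywords{invariant theory; affine vertex algebra; orbifold; strong finite generation; $\cW$-algebra}
\maketitle

\section{Introduction}

A vertex algebra $\cV$ is {\it strongly finitely generated} if it is spanned by the normally ordered monomials in finitely many fields and their derivatives. The Hilbert problem for vertex algebras asks whether this property passes to the invariant subalgebra $\cV^G$ of a group $G$. It can fail for a group of order two when $\cV$ is commutative \cite{D}. When it holds, the reason is that quantum corrections to classical relations eliminate all but finitely many generators \cite{BFH}.

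Let $\fg$ be a finite-dimensional Lie algebra with a nondegenerate, symmetric, invariant bilinear form $B$, and let $V_k(\fg,B)$ be the universal affine vertex algebra at level $k$. Linshaw \cite{L} proved that for reductive $G$, the algebra $V_k(\fg,B)^G$ is strongly finitely generated for all $k$ outside an unspecified countable set. Creutzig and Linshaw extended this to superalgebras, cosets and $\cW$-algebras \cite{CLI,CLII}, again at generic level. The levels at which a chosen generating set fails are related to the poles of its structure constants; see \cite{ACKL}, and the account in \cite{A}, where this set of levels is stated to be finite. They have been computed in a few examples \cite{A,ACL}. This does not decide whether some other finite set works at an exceptional level. Recently Riesen \cite{R} solved the Hilbert problem for a finite group acting on a {\it simple} vertex algebra. However, $V_k(\fg,B)$ fails to be simple at the levels of most interest, such as the positive integral, admissible and critical levels of a simple Lie algebra.

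In this paper we remove both hypotheses of Linshaw's theorem, the one on $k$ and the one on $G$. For an automorphism $g$ of $\fg$, let $\fii_g$ be the ideal of $\fg$ generated by $(g-1)\fg$. Recall that $\fii_g$ is {\it perfect} if $[\fii_g,\fii_g]=\fii_g$.

\begin{thm}\label{main}
Let $n=\dim\fg$, and let $G$ be any subgroup of $\Aut(\fg,B)$.
\begin{enumerate}
\item Let $k\neq 0$. Then $V_k(\fg,B)^G$ is strongly finitely generated if and only if the ring $\Sym(\fg^{\oplus n})^G$ is finitely generated. If this ring is generated in degrees at most $\beta$, then $V_k(\fg,B)^G$ is strongly generated in weights at most $4n\beta(2n+\beta)$.
\item $V_0(\fg,B)^G$ is strongly finitely generated if and only if $G$ is finite and $\fii_g$ is perfect for every $g\in G$.
\end{enumerate}
\end{thm}

For reductive $G$, the set of levels where strong finite generation fails is therefore either empty or $\{0\}$. If $\fg$ is semisimple, it is empty exactly when $G$ is finite. Part (1) also covers nonreductive groups, such as the unipotent radicals of parabolic subgroups \cite{G}. The weight bound is not sharp, but its order cannot be improved in the case where $\fg$ is abelian and $G=O(n)$. There it equals $16n(n+1)$, and a generator of weight $n^2+3n$ is needed \cite[Section 5]{L}.

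Since the bound does not involve $k$, the deformable $\cW$-algebras of \cite[Corollary 1.2]{L} can be presented with no singularity other than $k=0$.

\begin{cor}\label{maincor}
Let $G$ be reductive. There is a finite set of fields, independent of $k$ under PBW symmetrization, which strongly generates $V_k(\fg,B)^G$ for every $k\neq 0$. Its structure constants can be chosen in $\C[k,k^{-1}]$.
\end{cor}

The positive results come from a statement about vertex algebras that need not be simple. For an automorphism $g$ of $\cV$, let $\cI_g$ be the ideal generated by $(g-1)\cV$. Our conventions on gradings and products of ideals are given in Section \ref{secva}.

\begin{thm}\label{general}
Let $\cV$ be strongly finitely generated, let $G$ be a reductive group of automorphisms of $\cV$, and let $H$ be the kernel of its action on the simple graded quotient of $\cV$. If $H$ is finite and $\cI_h\cdot\cI_h=\cI_h$ for all $h\in H$, then $\cV^G$ is strongly finitely generated.
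\end{thm}

For affine vertex algebras this condition is also necessary, even when the form is degenerate. Let $\kappa$ be any symmetric, invariant form on a finite-dimensional Lie algebra $\fg$, and write $V(\fg,\kappa)$ for the affine vertex algebra, so that $V_k(\fg,B)=V(\fg,kB)$. Call a reductive group $G\subset\Aut(\fg,\kappa)$ {\it balanced} if the dual of each irreducible submodule of $\fg$ occurs in a tensor power of $\fg$. This holds whenever $\det(G)$ is finite. It is only a normalization, since the general case reduces to it on replacing $\fg$ by an explicit subalgebra (Lemma \ref{balance}).

\begin{thm}\label{degenerate}
Let $G\subset\Aut(\fg,\kappa)$ be reductive and balanced, and let $H$ be the kernel of its action on $\fg/\rad\kappa$. Then $V(\fg,\kappa)^G$ is strongly finitely generated if and only if $H$ is finite and $\fii_h$ is perfect for every $h\in H$.
\end{thm}

The proofs study the correlation functions of linear functionals which vanish on decomposable invariants, and have three steps. First, at nonzero level, Cramer's rule gives a differential equation that bounds the degree of these functions. Second, for a finite group, we replace the vacuum pairing used in the first step by an induction over subsets of the group. Third, we construct two obstructions to finite generation. One comes from differentiating the vacuum correlation functions with respect to the level, and the other from an abelian ideal. The transfer principle of classical invariant theory \cite{G} then deals with nonreductive groups.

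Several ideas are taken from earlier work. The use of Weyl's theorem and of determinantal relations follows \cite{L}. The differential equations for translating an invariant group of fields, the insertion of auxiliary fields, and the averaging and support arguments used in Section \ref{secfinite} are due to Riesen \cite[Sections 3 and 4]{R}. His theorem is the case of Theorem \ref{general} where $G$ is finite and $\cV$ is simple. We add the leading coefficient in Lemma \ref{cluster}, which is what allows infinite groups, the induction that replaces simplicity, and the converse statements. We do not obtain a necessary and sufficient condition for arbitrary $\cV$.

\section{Vertex algebras}\label{secva}

We use the notation of \cite{L}. Thus $a\circ_j b$ is the $j$th product, $:ab:\ =a\circ_{-1}b$, and $\partial$ is the translation operator. All vertex algebras are purely even and graded by weight,
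$$\cV=\bigoplus_{m\geq 0}\cV[m],\qquad \cV[0]=\C 1,\qquad \dim\cV[m]<\infty,$$
with $\wt(a\circ_j b)=\wt a+\wt b-j-1$. Automorphisms preserve the grading. Reductive groups may be disconnected or finite, and act algebraically on each $\cV[m]$. Let $\cV_+=\bigoplus_{m>0}\cV[m]$, and let $\epsilon:\cV\to\C$ be the projection onto $\cV[0]$. By weight considerations,
\begin{equation}\label{vacuum}
\epsilon(:ab:)=\epsilon(a)\epsilon(b),\qquad \epsilon(a\circ_j b)=0\quad\text{for } j\leq -2.
\end{equation}

Ideals are graded and $\partial$-stable. The product $\cI\cdot\cI'$ of two ideals is the span of the elements $a\circ_j b$ with $a\in\cI$, $b\in\cI'$, $j\in\mathbb{Z}$. It is an ideal by the commutator formula. There is a unique maximal proper ideal $\cJ$, and $\cV/\cJ$ is the simple graded quotient.

Let $a,b\in\cV_+$ be homogeneous, and put $m=\wt a+\wt b$. Then $a\circ_jb=0$ for $j\geq m$, and $a\circ_{m-1}b=(a,b)1$ for a scalar $(a,b)$. The operator product expansion gives
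\begin{equation}\label{pairing}
(z-w)^m a(z)b(w)\big|_{z=w}=(a,b)\,\mathrm{id},
\end{equation}
and in particular $(a,b)=(-1)^m(b,a)$. If $b\notin\cJ$, then $(a,b)\neq 0$ for some homogeneous $a\in\cV_+$. Indeed, the ideal generated by $b$ contains $1$ and is spanned by the elements $\partial^i(a\circ_jb)$ \cite[Section 4.5]{LeL}.

For a vertex algebra $\cA$, let $C_1(\cA)$ be the span of $\partial a$ and $:ab:$ for $a,b\in\cA_+$. A graded subspace $U\subset\cA_+$ strongly generates $\cA$ if and only if $U+C_1(\cA)=\cA_+$ \cite{Li}. A linear functional has {\it weight} $N$ if it vanishes in all other weights. A {\it tangent functional} of $\cA$ is a functional $\phi$ of some weight $N\geq1$ which vanishes on $C_1(\cA)$. Thus $\cA$ is strongly generated in weights at most $W$ if and only if it has no nonzero tangent functional of weight greater than $W$. For all $a,b\in\cA$, a tangent functional satisfies
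\begin{equation}\label{tangent}
\phi(:ab:)=\phi(a)\epsilon(b)+\epsilon(a)\phi(b),\qquad \phi(a\circ_jb)=0\quad\text{for } j\leq-2.
\end{equation}

The affine vertex algebra $V(\fg,\kappa)$ is freely generated by its weight one space $\fg$, with
$$\xi(z)\zeta(w)\sim\kappa(\xi,\zeta)(z-w)^{-2}+[\xi,\zeta](w)(z-w)^{-1}.$$
As a vector space it is the enveloping algebra $\cU(\fg_-)$, where $\fg_-$ is the Lie algebra of negative modes. For a vector space $U$, put
$$S(U)=\Sym\bigoplus_{j\geq0}U_j,\qquad U_j\cong U.$$
We identify $\fg_j$ with the space of modes $\xi\circ_{-j-1}$. Symmetrization is then a graded linear isomorphism $\sigma:S(\fg)\to V(\fg,\kappa)$, which commutes with all Lie algebra homomorphisms that preserve the forms. The products of $V(\fg,\kappa)$, transported to $S(\fg)$, depend polynomially on the bracket and on $\kappa$. Finally, $\cJ\cap\fg=\rad\kappa$, so an automorphism of $(\fg,\kappa)$ is trivial on the simple quotient exactly when it is trivial on $\fg/\rad\kappa$.

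\section{Some classical invariant theory}\label{secivt}

The group $GL_\infty$ acts on $S(U)$ by mixing the copies $U_j$. Weyl's polarization theorem \cite[Theorem 2.5A]{W} states that if $G$ is any group acting on $U$ and $d=\dim U$, then $S(U)^G$ is generated by the $GL_\infty$-translates of $\Sym(U^{\oplus d})^G$. So if the latter ring is generated in degrees at most $\beta$, the same is true of $S(U)^G$.

For $t=a_1\otimes\cdots\otimes a_r$ write $t(z)=a_1(z_1)\cdots a_r(z_r)$, and extend linearly in $t$.

\begin{lemma}\label{length}
Let $\cV$ be strongly generated by a finite-dimensional graded $G$-submodule $U\subset\cV_+$. Assume that $G$ is reductive, or that $\cV=V(\fg,\kappa)$ and $U=\fg$. If $\Sym(U^{\oplus\dim U})^G$ is generated in degrees at most $\beta$, then $\cV^G$ is strongly generated by the coefficients of $t(z)1$, for $t\in(U^{\otimes r})^G$ and $1\leq r\leq\beta$.
\end{lemma}

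\begin{proof}
Assigning degree $\wt u$ to $\partial^ju$, for $u\in U$, defines a good increasing filtration on $\cV$ \cite{Li}. There is an equivariant surjection of algebras $S(U)\to\gr\cV$, which is an isomorphism in the affine case. In either case $S(U)^G$ maps onto $(\gr\cV)^G$. The part of $S(U)^G$ of polynomial degree $r$ is spanned by the images of invariant tensors $t\in U_{j_1}\otimes\cdots\otimes U_{j_r}$, which we may take homogeneous in each factor. Such an image is the symbol of the coefficient of $z_1^{j_1}\cdots z_r^{j_r}$ in $t(z)1$, and this coefficient lies in $\cV^G$. Hence $\gr(\cV^G)=(\gr\cV)^G$, and by Weyl's theorem this algebra is generated by the symbols with $r\leq\beta$. Lifts of generators of $\gr(\cV^G)$ strongly generate $\cV^G$ \cite[Lemma 3.1]{L}.
\end{proof}

We also use the standard fact that if $E$ is a faithful self-dual module of a reductive group, then every irreducible module occurs in a tensor power of $E$.

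The next proposition gives the necessity in Theorem \ref{main}(1), and reduces the study of infinite groups at level zero to the reductive case.

\begin{prop}\label{transfer}
Let $B$ be nondegenerate, $G\subset\Aut(\fg,B)$ and $k\in\C$. Suppose that $V_k(\fg,B)^G$ is finitely generated as a vertex algebra.
\begin{enumerate}
\item The ring $\Sym(\fg^{\oplus n})^G$ is finitely generated.
\item If $G$ is infinite, then $V_k(\fg,B)^G$ maps onto $V_k(\fg',B)^{G'}$, where $\fg'$ is a Lie algebra structure on the space $\fg$ for which $B$ is invariant, and $G'\subset\Aut(\fg',B)$ is infinite and reductive.
\end{enumerate}
\end{prop}

\begin{proof}
Let $O$ be the orthogonal group of $B$, and let $S=S(\fg)$. Let $\mathcal{L}$ be the $O$-variety of Lie brackets on $\fg$ for which $B$ is invariant, and let $f_0\in\mathcal{L}$ be the given bracket. Each $f\in\mathcal{L}$ defines products $\circ_j^f$ on $S$ at level $k$. They are polynomial in $f$, and
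\begin{equation}\label{covariance}
o(a\circ_j^fb)=(oa)\circ_j^{of}(ob),\qquad o\in O.
\end{equation}
Let $C=\C[O]^G$ be the algebra of functions invariant under right translation by $G$. If $v$ is a $G$-fixed vector in an $O$-module, its matrix coefficients $o\mapsto\lambda(ov)$ lie in $C$. Every irreducible $O$-module occurs in $S$, so by the Peter--Weyl decomposition $C$ is spanned by the matrix coefficients of elements of $S^G$.

Let $C'\subset C$ be generated by the matrix coefficients of $f_0$ and of a finite generating set of the vertex algebra $S^G$. By \eqref{covariance}, the elements of $S^G$ whose matrix coefficients lie in $C'$ form a vertex subalgebra. It contains the generators, so $C'=C$, and $C$ is finitely generated. Now the map $v\mapsto(o\mapsto ov)$ identifies $\Sym(\fg^{\oplus n})^G$ with $(C\otimes\Sym(\fg^{\oplus n}))^O$, which is finitely generated by Hilbert's theorem. This proves (1).

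For (2), let $Y=\operatorname{Spec}C$. The map $O\to Y$ is dominant and constant on the cosets of the Zariski closure of $G$, so $\dim Y<\dim O$. Choose a closed orbit $Oy\subset Y$. The stabilizer $G'$ of $y$ is infinite, and it is reductive by Matsushima's criterion \cite{M}. Elements $v\in S^G$ correspond to equivariant morphisms $\tilde v$ from $Y$ to finite-dimensional submodules of $S$. Likewise $f_0$ gives $\tilde f:Y\to\mathcal{L}$. Let $\fg'$ have the bracket $\tilde f(y)$, which is fixed by $G'$. By \eqref{covariance} and density, $v\mapsto\tilde v(y)$ is a homomorphism $V_k(\fg,B)^G\to V_k(\fg',B)^{G'}$. It is surjective because $O$ is reductive and $Oy$ is closed, so that $(C\otimes S)^O$ maps onto $(\C[Oy]\otimes S)^O=S^{G'}$.
\end{proof}

\section{Correlation functions}\label{seccorr}

From now on, a {\it tensor} is an element $t\in\cV[m_1]\otimes\cdots\otimes\cV[m_r]$, and we call $1,\dots,r$ its {\it positions}. Put
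$$\Delta(z)=\prod_{i<j}(z_i-z_j)^{m_i+m_j},\qquad \Phi_t(z)=\Delta(z)\,t(z)1.$$
We recall the standard consequences of locality and associativity \cite{FHL}, \cite[Section 4.5]{FBZ}; see also \cite[Lemmas 3.1 and 3.2]{R}. First, $\Phi_t\in\cV[[z_1,\dots,z_r]]$. If $\phi$ is a functional of weight $N$, then
$$P_t^\phi=\phi(\Phi_t)$$
is a homogeneous polynomial of degree $N-\sum m_i+\deg\Delta$. The series $\phi(t(z)1)$ is the expansion of $F_t^\phi=P_t^\phi/\Delta$ in the region $|z_1|>\cdots>|z_r|$. In particular, the coefficients of $\Phi_t$ and of $t(z)1$ span the same space. The function $F_t^\phi$ is unchanged when the positions and the variables are permuted together. For homogeneous $a,b$, the functions $F^\phi_{(a\circ_jb)\otimes s}$ are the Laurent coefficients of $F^\phi_{a\otimes b\otimes s}$ along $z_1=z_2$.

Second, let $s$ be another tensor, with weights $m'_j$ and variables $w_j$. Writing $z+\lambda$ for $(z_1+\lambda,\dots,z_r+\lambda)$, we have
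\begin{equation}\label{assoc}
\Phi_{t\otimes s}(z+\lambda,w)=\prod_{i,j}(\lambda+z_i-w_j)^{m_i+m'_j}\sum_{l\in\mathbb{Z}}\big(\Phi_t(z)\circ_l\Phi_s(w)\big)\lambda^{-l-1}.
\end{equation}
We call $\mu=\sum_{i,j}(m_i+m'_j)$ the {\it cross degree} of $t$ and $s$. For a set of variables $z$, write $D_z=\sum_i\partial/\partial z_i$.

If $t$ is $G$-invariant, the coefficients of $\Phi_t$ lie in $\cV^G$, so $P_t^\phi$ is defined for a functional $\phi$ on $\cV^G$. The first equation below is a form of \cite[Lemma 3.3]{R}.

\begin{lemma}\label{cluster}
Let $t,s$ be invariant tensors with cross degree $\mu$, and let $\phi$ be a tangent functional of $\cV^G$. Then $D_zP_t^\phi=0$, and
$$D_z^{\mu+1}P^\phi_{t\otimes s}=0,\qquad D_z^\mu P^\phi_{t\otimes s}=\mu!\,\big(P_t^\phi(z)P_s^\epsilon(w)+P_t^\epsilon(z)P_s^\phi(w)\big).$$
\end{lemma}

\begin{proof}
We have $D_z\Phi_t=\partial\Phi_t$, which $\phi$ annihilates. Now apply $\phi$ to \eqref{assoc}. By \eqref{tangent}, the sum over $l$ has no positive powers of $\lambda$, and its constant term is $P_t^\phi P_s^\epsilon+P_t^\epsilon P_s^\phi$. The product in front of it is monic of degree $\mu$ in $\lambda$. So $P^\phi_{t\otimes s}(z+\lambda,w)$ has degree at most $\mu$ in $\lambda$, and this constant term is its coefficient of $\lambda^\mu$. Both equations follow from Taylor's formula.
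\end{proof}

\begin{lemma}\label{criterion}
In the setting of Lemma \ref{length}, suppose that $P_t^\phi=0$ for all invariant tensors $t\in U^{\otimes r}$ with $1\leq r\leq\beta$, and all tangent functionals $\phi$ of weight greater than $W$. Then $\cV^G$ is strongly generated in weights at most $W$.
\end{lemma}

\begin{proof}
Such a functional vanishes on $C_1(\cV^G)$ and on a strong generating set, so it is zero.
\end{proof}

\section{Invariant subalgebras at nonzero level}\label{secnonzero}

Let $M\subset\cV[m]$ be a $G$-submodule with basis $u_1,\dots,u_d$. A {\it frame} for $M$ consists of tensors
$$e_1,\dots,e_d\in\cV[a_1]\otimes\cdots\otimes\cV[a_\ell],\qquad e^1,\dots,e^d\in\cV[b_1]\otimes\cdots\otimes\cV[b_\ell],$$
with $\ell,a_i,b_i\geq1$, having three properties. The map $u_i\mapsto e_i$ is equivariant, the tensor $\Omega=\sum_ie_i\otimes e^i$ is invariant, and $(e_i,e^j)=\delta_{ij}$, where the pairing is taken position by position. Then $\Omega'=\sum_iu_i\otimes e^i$ is invariant as well.

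Label the blocks of $\Omega^{\otimes d}$, and their variables, by $x_1,y_1,\dots,x_d,y_d$. Antisymmetrizing over $x_1,\dots,x_d$ gives the invariant tensor
$$\Gamma=\sum_{\alpha,\tau\in S_d}\sgn(\alpha\tau)\bigotimes_{j=1}^d\big(e_{\alpha(j)}\otimes e^{\tau(j)}\big).$$
Multiply $F^\epsilon_\Gamma$ by $\prod_{j,i}(x_{j,i}-y_{j,i})^{a_i+b_i}$ and set $x=y$. By \eqref{pairing} the result is $d!$. Hence
\begin{equation}\label{nonzero}
P_\Gamma^\epsilon\neq0.
\end{equation}

\begin{prop}\label{cramer}
Let $s$ be an invariant tensor, with variables $z$, whose first factor lies in $M$. Let $\mu$ be the cross degree between the positions $z_1,y_1$ and the remaining positions of $s\otimes\Gamma$, and put $L=d(\mu+1)$. Then $\partial_{z_1}^LP_s^\phi=0$ for every tangent functional $\phi$ of weight $N>L$.
\end{prop}

\begin{proof}
Identify $M$ with the span of the $e_i$, and antisymmetrize $s\otimes\Omega^{\otimes d}$ over the $d+1$ factors $z_1,x_1,\dots,x_d$. The result is zero, since $\dim M=d$. The permutations fixing $z_1$ contribute $s\otimes\Gamma$. In every other term, the position $z_1$ and some block $y_j$ together carry a copy of $\Omega'$, and the other positions carry an invariant tensor. Therefore
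$$s\otimes\Gamma=\sum_{j=1}^d\Omega'_{z_1,y_j}\otimes\rho_j,$$
with each $\rho_j$ invariant. By Lemma \ref{cluster}, the operator
$$\mathcal{D}=\prod_{j=1}^d(\partial_{z_1}+D_{y_j})^{\mu+1}$$
annihilates $P^\phi_{s\otimes\Gamma}$. It commutes with $D_z$, so the last equation of Lemma \ref{cluster}, applied to $s$ and $\Gamma$, gives
$$\mathcal{D}\big(P_s^\phi(z)P^\epsilon_\Gamma(x,y)+P_s^\epsilon(z)P_\Gamma^\phi(x,y)\big)=0.$$
Let $c=\deg P_\Gamma^\epsilon$, and take the component of degree $c$ in the variables $x,y$. The second summand does not contribute, because $P_\Gamma^\phi$ is homogeneous of degree $c+N$ and $\mathcal{D}$ has order $L<N$. The first contributes $(\partial_{z_1}^LP_s^\phi)P_\Gamma^\epsilon$. The claim follows from \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Necessity is Proposition \ref{transfer}(1). Conversely, suppose that $\Sym(\fg^{\oplus n})^G$ is generated in degrees at most $\beta$. If $\xi_1,\dots,\xi_n$ is an orthonormal basis for $B$, then $e_i=\xi_i$ and $e^i=k^{-1}\xi_i$ form a frame for $M=\fg$. For $s\in(\fg^{\otimes r})^G$ we have $\mu=4(r+2n-2)$, so
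$$L=n(4r+8n-7).$$
Let $\phi$ be a tangent functional of weight $N>rL$. Proposition \ref{cramer} applies to every position of $s$, so $P_s^\phi$ has degree at most $L-1$ in each variable. But it is homogeneous of degree $N+r(r-2)>r(L-1)$, and hence is zero. For $r\leq\beta$ we have $rL\leq4n\beta(2n+\beta)$, so Lemma \ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Take a homogeneous basis of $S(\fg)^G$ in weights $1,\dots,4n\beta(2n+\beta)$. Its image under $\sigma$ strongly generates $V_k(\fg,B)^G$ for all $k\neq0$. Now regard $k$ as a variable, and work in $\C[k,k^{-1}]\otimes S(\fg)^G$. In each weight, the quotient by the span of the normally ordered monomials in this basis and its derivatives is a finitely generated $\C[k,k^{-1}]$-module. Its fiber at every $k\neq0$ vanishes, so it is zero. In particular, all products of the generators are $\C[k,k^{-1}]$-linear combinations of such monomials.
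\end{proof}

The same argument proves the case $H=1$ of Theorem \ref{general}.

\begin{prop}\label{faithful}
If $\cV$ is strongly finitely generated and the reductive group $G$ acts faithfully on $\cV/\cJ$, then $\cV^G$ is strongly finitely generated.
\end{prop}

\begin{proof}
We may assume $G\neq1$. Choose finitely many homogeneous irreducible submodules $E_i\subset\cV_+$, not contained in $\cJ$, on whose direct sum $G$ acts faithfully. Each $E_i$ pairs nontrivially with some homogeneous irreducible $E_i'\subset\cV_+$, and this pairing is perfect by Schur's lemma. Every irreducible $G$-module $M$ embeds in a nonempty tensor product of modules $E_i$ and $E_i'$. The product of their partners is dual to this tensor product. By complete reducibility it contains a submodule paired perfectly with the image of $M$. So every homogeneous irreducible submodule of $\cV$ has a frame.

Let $U\subset\cV_+$ be a finite-dimensional graded submodule which strongly generates $\cV$, and decompose it into homogeneous irreducibles. If $s$ is an invariant tensor in a product of these, Proposition \ref{cramer} bounds the degree of $P_s^\phi$ in each variable, independently of the tangent functional $\phi$ of large weight. Hence $P_s^\phi=0$ for all $\phi$ of sufficiently large weight. The integer $\beta$ exists by Hilbert's theorem, and Lemma \ref{criterion} applies.
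\end{proof}

\section{Finite groups}\label{secfinite}

In this section we make no assumption on the action on the simple quotient, which may even be $\C$.

\begin{thm}\label{finite}
Let $\cV$ be strongly finitely generated, and let $G$ be a finite group of automorphisms with $\cI_g\cdot\cI_g=\cI_g$ for all $g\in G$. Then $\cV^G$ is strongly finitely generated.
\end{thm}

We extend each tangent functional of $\cV^G$ to a $G$-invariant functional on $\cV$ by averaging. Call a tensor $t$ {\it negligible} if $P_t^\phi=0$ for all tangent functionals $\phi$ of sufficiently large weight. By Lemma \ref{criterion}, it suffices to show that every tensor is negligible. Note that if $a\otimes b\otimes s$ is negligible, so is $(a\circ_jb)\otimes s$.

Let $t$ have length $r$. Consider the polynomials $f(p_1,\dots,p_r)$ such that $f(\partial_{z_1},\dots,\partial_{z_r})$ annihilates $P_t^\phi$ for every tangent functional $\phi$. Let $Z(t)\subset\C^r$ be their common zero set. For a set $I$ of positions, put $p_I=\sum_{i\in I}p_i$. We have the following properties.
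\begin{enumerate}[(i)]
\item $t$ is negligible if and only if $Z(t)\subset\{0\}$, by the Nullstellensatz.
\item $Z(t+t')\subset Z(t)\cup Z(t')$ for tensors with the same weights in each position.
\item If $t$ is invariant under the action of $G$ on a nonempty set $I$ of positions alone, then $p_I=0$ on $Z(t)$.
\end{enumerate}
For (iii), the invariance of $\phi$ allows us to average the other positions as well, and then Lemma \ref{cluster} applies.

We use a variant of the identities in \cite[Lemma 4.2]{R}; identities of this type also appear in proofs of Noether's bound \cite{F}. For $\Sigma\subset G$ and tensors $a$, $s$ and $b_g$ ($g\in\Sigma$), where $a$ and $s$ may be empty, put
\begin{equation}\label{theta}
\Theta=\sum_{h\in G}ha\otimes\bigotimes_{g\in\Sigma}(hb_g-gb_g)\otimes s.
\end{equation}
The summands with $h\in\Sigma$ vanish. On the other hand, expanding the differences gives $\Theta=\sum_{J\subset\Sigma}\pm\Theta_J$, where $\Theta_J$ uses $hb_g$ for $g\in J$ and $gb_g$ for $g\notin J$. The tensor $\Theta_J$ is invariant under the action of $G$ on the positions occupied by $a$ and by the $b_g$ with $g\in J$.

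\begin{lemma}\label{zerosum}
Let $t$ be a pure tensor, let $p\in Z(t)$, and let $I_g$, $g\in G$, be disjoint nonempty sets of positions. Then $\sum_{g\in J}p_{I_g}=0$ for some nonempty $J\subset G$.
\end{lemma}

\begin{proof}
Write $t=\bigotimes_{g\in G}gb_g\otimes s$, with $b_g$ in the positions $I_g$. In \eqref{theta} take $\Sigma=G$ and $a$ empty. Then $\Theta=0$ and $\Theta_\emptyset=|G|\,t$. So $t$ is a linear combination of the $\Theta_J$ with $J\neq\emptyset$, and we apply (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\Sigma\subset G\setminus\{1\}$. Say that a pure tensor has {\it type} $(\Sigma,m)$ if there are disjoint sets of $m$ positions, one set for each $g\in\Sigma$, such that the entries in the set for $g$ lie in $(g-1)\cV$. We prove by descending induction on $\Sigma$ that, for some $m$, every pure tensor of type $(\Sigma,m)$ is negligible. The case $\Sigma=\emptyset$ is the theorem. Let $m'\geq1$ work for all strictly larger subsets; if there are none, take $m'=1$.

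We first prove the following statement.
\begin{itemize}
\item[$(*)$] A pure tensor of type $(\Sigma,m')$ having one further entry in $(h-1)\cV$, where $h\notin\Sigma$, is negligible.
\end{itemize}
For $h=1$ the tensor is zero, so let $h\neq1$. The ideal $\cI_h$ is spanned by iterated circle products of homogeneous elements, at least one of which lies in $(h-1)\cV$. Using $\cI_h=\cI_h\cdot\cI_h$ repeatedly, we may require at least $m'$ of them to lie in $(h-1)\cV$. Express the further entry in this way, and separate the factors of each product into different positions. The resulting tensors have type $(\Sigma\cup\{h\},m')$, so they are negligible. Taking the circle products again preserves negligibility, which proves $(*)$.

Now let $t$ have type $(\Sigma,m'+|G|+1)$. Suppose that $p\in Z(t)$ has a coordinate $p_i\neq0$, and let $a$ be the entry in position $i$. Avoiding position $i$, reserve $m'$ of the distinguished positions for each $g\in\Sigma$. From the rest, form $|G|$ disjoint blocks, each containing one distinguished position for each $g\in\Sigma$. For any one block, write
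$$t=a\otimes\bigotimes_{g\in\Sigma}(b_g-gb_g)\otimes s,$$
where the middle factors occupy the block and each $b_g$ is homogeneous. The reserved positions belong to $s$.

Form $\Theta$ as in \eqref{theta}. For $h\notin\Sigma$, the summand indexed by $h$ differs from $t$ by a sum of pure tensors, each having an entry $(h-1)a$ or $(h-1)b_g$ and the same factor $s$. These are negligible by $(*)$. Hence
$$\Theta-|G\setminus\Sigma|\,t$$
is negligible. Since $p\neq0$ and $G\setminus\Sigma$ is nonempty, (i) and (ii) give $p\in Z(\Theta)$. By (ii) and (iii), the block has a subset $I$ with $p_i+p_I=0$, and $I$ is nonempty because $p_i\neq0$.

We obtain in this way $|G|$ disjoint nonempty sets $I$, all with $p_I=-p_i$. No nonempty subfamily has sum zero, contradicting Lemma \ref{zerosum}. Therefore $Z(t)\subset\{0\}$, and $t$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
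By Theorem \ref{finite}, $\cV^H$ is strongly finitely generated. Since $H$ is trivial on $\cV/\cJ$, averaging shows that $\cV^H$ maps onto $\cV/\cJ$. So $\cV/\cJ$ is also the simple graded quotient of $\cV^H$, and $G/H$ acts faithfully on it. Apply Proposition \ref{faithful} to $\cV^H$ and $G/H$.
\end{proof}

\begin{cor}\label{sufficient}
Let $G\subset\Aut(\fg,\kappa)$ be reductive, and let $H$ be the kernel of its action on $\fg/\rad\kappa$. If $H$ is finite and $\fii_h$ is perfect for all $h\in H$, then $V(\fg,\kappa)^G$ is strongly finitely generated.
\end{cor}

\begin{proof}
The ideal $\cI_h$ is generated by $\fii_h$, because $h$ fixes the generators of the quotient by the ideal that $\fii_h$ generates. If $\fii_h$ is perfect, it is spanned by elements $\xi\circ_0\zeta$ with $\xi,\zeta\in\fii_h$, so it lies in the ideal $\cI_h\cdot\cI_h$. Thus $\cI_h\cdot\cI_h=\cI_h$, and Theorem \ref{general} applies.
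\end{proof}

\section{Obstructions to finite generation}\label{secobs}

Throughout this section $\kappa$ may be degenerate, $G\subset\Aut(\fg,\kappa)$, and $\cA=V(\fg,\kappa)^G$. The first obstruction is an explicit infinite family of tangent functionals.

\begin{prop}\label{torus}
Let $B$ be a symmetric, invariant form on $\fg$ which is preserved by $G$ and is nondegenerate on a $G$-submodule $E$. Suppose that $G$ contains a torus $T\cong\C^*$ which acts trivially on $\fg/\rad\kappa$ and nontrivially on $E$. Then $\cA$ has a nonzero tangent functional in every even weight $N\geq2$. In particular, $\cA$ is not strongly finitely generated.
\end{prop}

\begin{proof}
Consider tensors $t=\xi_1\otimes\cdots\otimes\xi_r$, where $\xi_i\in\fg$ is a $T$-eigenvector of charge $q_i\in\mathbb{Z}$. The function $F_t^\epsilon$ computed in $V(\fg,\kappa+\eta B)$ is a polynomial in $\eta$, which we write as $F_t^{0}+\eta F_t^{1}+\cdots$. For the empty tensor it equals $1$. Eigenvectors of nonzero charge lie in $\rad\kappa$, which is contained in the maximal ideal of $V(\fg,\kappa)$. Together with $T$-invariance, this gives:
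\begin{enumerate}[(a)]
\item $F_t^{1}=0$ unless $\sum q_i=0$, and $B(\xi_1,\xi_2)=0$ unless $q_1+q_2=0$;
\item $F_t^{0}=0$ unless all $q_i=0$, and $\kappa(\xi_1,\xi_2)=0$ unless $q_1=q_2=0$.
\end{enumerate}
Fix an even $N\geq2$, and define
$$Q_t=\sum_iq_iz_i,\qquad \Psi_t=Q_t^N\,F_t^{1},$$
extending $\Psi$ linearly in $t$. We claim that there is a functional $\phi$ on $V(\fg,\kappa)$ with $F_t^\phi=\Psi_t$.

The functions $\Psi_t$ are symmetric and have poles only on the diagonals. For $t=\xi_1\otimes\xi_2\otimes s$, the polar part of $F_t^{1}$ along $z_1=z_2$ is
$$\frac{\kappa(\xi_1,\xi_2)F_s^{1}+B(\xi_1,\xi_2)F_s^{0}}{(z_1-z_2)^2}+\frac{F^{1}_{[\xi_1,\xi_2]\otimes s}(z_2,\dots,z_r)}{z_1-z_2}.$$
If the term with $\kappa$ is nonzero, then $Q_t=Q_s$ by (b). If the term with $B$ is nonzero, then $Q_t=q_1(z_1-z_2)$ by (a) and (b), so multiplication by $Q_t^N$ removes its pole. Finally, $Q_t$ restricts to $Q_{[\xi_1,\xi_2]\otimes s}$ on $z_1=z_2$. So the polar part of $\Psi_t$ is
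$$\frac{\kappa(\xi_1,\xi_2)\Psi_s}{(z_1-z_2)^2}+\frac{\Psi_{[\xi_1,\xi_2]\otimes s}(z_2,\dots,z_r)}{z_1-z_2}.$$
Expanding the $\Psi_t$ in $|z_1|>\cdots>|z_r|$ defines a functional on words in the modes of $\fg$. The last formula says that it respects the commutation relations for $\kappa$. It vanishes on words ending in a nonnegative mode, since there is no pole at $z_r=0$. It therefore descends to $V(\fg,\kappa)$, which proves the claim. The functional $\phi$ has weight $N$, because $\Psi_t$ is homogeneous of degree $N-r$.

Next we show that $\phi$ restricts to a tangent functional of $V(\fg,\kappa)^T$, and hence of $\cA$. Each $\Psi_t$ is translation invariant by (a), so $\phi\circ\partial=0$. Let $t$ and $s$ both have total charge zero. By \eqref{assoc}, for any homogeneous functional $\psi$, the expansion of
$$\Delta(z)\Delta(w)F^\psi_{t\otimes s}(z+\lambda,w)$$
at $\lambda=\infty$ is $\sum_l\psi(\Phi_t\circ_l\Phi_s)\lambda^{-l-1}$. Apply this to $\epsilon$ in $V(\fg,\kappa+\eta B)$, use \eqref{vacuum}, and take the coefficient of $\eta$. We get
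$$\lim_{\lambda\to\infty}F^{1}_{t\otimes s}(z+\lambda,w)=F_t^{1}F_s^{0}+F_t^{0}F_s^{1}.$$
Since $t$ has total charge zero, $Q_{t\otimes s}(z+\lambda,w)=Q_t(z)+Q_s(w)$. Using (b), we obtain
$$\lim_{\lambda\to\infty}\Psi_{t\otimes s}(z+\lambda,w)=\Psi_tF_s^{0}+F_t^{0}\Psi_s.$$
Taking $\psi=\phi$, this says that $\phi(:ab:)=\phi(a)\epsilon(b)+\epsilon(a)\phi(b)$ for all coefficients $a$ of $\Phi_t$ and $b$ of $\Phi_s$. Such coefficients span $V(\fg,\kappa)^T$, as required.

It remains to see that $\phi$ is nonzero on $\cA$. Choose $B$-dual bases $\xi_i,\xi^i$ of $E$, of charges $q_i,-q_i$. The tensor $\Omega=\sum_i\xi_i\otimes\xi^i$ is $G$-invariant, and
$$F_\Omega^\phi=\Big(\sum_iq_i^N\Big)(z_1-z_2)^{N-2}.$$
This is nonzero, because $N$ is even and the integers $q_i$ are not all zero.
\end{proof}

For the second obstruction, let $K\subset G$ be a reductive subgroup acting trivially on $\fg/\rad\kappa$. Write $\fg=\fg^K\oplus\fm$ as $K$-modules, so that $\fm\subset\rad\kappa$ and $[\fg^K,\fm]\subset\fm$. The subalgebra $\fii$ generated by $\fm$ is normalized by both $\fg^K$ and $\fm$, so it is an ideal, and $\fii=\fm+[\fii,\fii]$. Hence there is a $K$-equivariant surjection
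\begin{equation}\label{semidirect}
\pi:\fg\to\fp=\fg/[\fii,\fii]=\fa\ltimes M,\qquad \fa=\fp^K,\qquad M=\fii/[\fii,\fii].
\end{equation}
Here $M$ is an abelian ideal with $M^K=0$. The form $\kappa$ descends to $\fp$, with $M$ in its radical. If $K$ is generated by an element $h$ of finite order, then $\fii=\fii_h$.

\begin{prop}\label{abelian}
Suppose that some $G$-invariant $t\in\fg^{\otimes r}$ has $\pi(t)\notin\fa^{\otimes r}$. Then $\cA$ is not finitely generated as a vertex algebra.
\end{prop}

\begin{proof}
Grading by the degree in $M$, we have
$$V(\fp,\kappa)=\bigoplus_{d\geq0}\cE_d,\qquad \cE_d=\cU(\fa_-)\otimes S^d(M),$$
where $S^d(M)$ is the part of $S(M)$ of polynomial degree $d$. All products respect this grading, and so does $\sigma$. Let $d$ be the least positive degree in which some element of $\pi(S(\fg)^G)$ has a nonzero component. It exists because $t$ can be placed in $\fg_0\otimes\cdots\otimes\fg_{r-1}\subset S(\fg)$. Moreover $d\geq2$, since $S(\fa)\otimes S^1(M)$ has no $K$-invariants. Thus $\pi(\cA)\subset\cE_0\oplus\bigoplus_{j\geq d}\cE_j$.

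Suppose that $\cA$ is finitely generated. Let $Y\subset S^d(M)$ be the span of all derivatives of elements of weight at most $w$, and put $\cN=\cU(\fa_-)\otimes Y$. Choose $w$ so large that $\cN$ contains the degree $d$ components of the images of the generators. The nonnegative modes of $\fa$ preserve $S^d(M)$ and do not raise weight. By the relation $[\partial,\xi\circ_j]=-j\,\xi\circ_{j-1}$, they preserve $Y$. So $\cN$ is a $\partial$-stable module over $\cE_0=V(\fa,\kappa)$. By skew-symmetry, $\cE_0\oplus\cN\oplus\bigoplus_{j>d}\cE_j$ is a subalgebra, and it therefore contains $\pi(\cA)$.

Apply this to $\sigma(u)$, for $u\in S(\fg)^G$ of fixed polynomial degree, and take PBW symbols. It follows that the degree $d$ component of $\pi(S(\fg)^G)$ lies in $S(\fa)\otimes Y$. Let $Y'\subset S^d(M)$ be the smallest subspace such that this component lies in $S(\fa)\otimes Y'$. Then $0\neq Y'\subset Y$, and $Y'$ is $GL_\infty$-stable. By polarization, $Y'$ contains a nonzero element of $M_{j_1}\otimes\cdots\otimes M_{j_d}$ for every choice of $j_1<\cdots<j_d$. These elements are linearly independent. Since $d\geq2$, the weight spaces of $Y$ have unbounded dimension. But $Y$ is a finitely generated $\C[\partial]$-module, so their dimensions are bounded. This is a contradiction.
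\end{proof}

\begin{cor}\label{notperfect}
Let $G$ be reductive, and suppose that the kernel $H$ of its action on $\fg/\rad\kappa$ is finite. If $\fii_h$ is not perfect for some $h\in H$, then $\cA$ is not finitely generated.
\end{cor}

\begin{proof}
Take $K=\langle h\rangle$ in \eqref{semidirect}, so that $M\neq0$. Choose a nonzero functional $\lambda$ on $\fp$ vanishing on $\fa$, and pull it back to $\fg$. The invariants of the finite group $H$ separate $\lambda$ from $0$ in $\fg^*$. So for some $r\geq1$ there is an irreducible $G$-submodule $W\subset(\fg^{\otimes r})^H$ on which $\lambda^{\otimes r}\neq0$.

Let $E$ be a $G$-stable complement to $\rad\kappa$. It is a faithful self-dual $G/H$-module, so $W^*$ embeds in $E^{\otimes\ell}$ for some $\ell\geq0$. Let $t=\sum_iw_i\otimes w^i\in W\otimes E^{\otimes\ell}$ be the resulting invariant tensor. Since $\pi$ is injective on $E$, the $\pi(w^i)$ are linearly independent. Hence $(\lambda^{\otimes r}\otimes1)\pi(t)\neq0$, and Proposition \ref{abelian} applies.
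\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Here $\kappa=0$ and $H=G$. For finite $G$, the statement follows from Corollaries \ref{sufficient} and \ref{notperfect}. Suppose that $G$ is infinite and $V_0(\fg,B)^G$ is strongly finitely generated. Then so is the quotient $V_0(\fg',B)^{G'}$ given by Proposition \ref{transfer}(2). The infinite reductive group $G'$ contains a torus $\C^*$, which acts faithfully on $\fg'$. This contradicts Proposition \ref{torus}, with $E=\fg'$.
\end{proof}

\section{Degenerate forms}

Let $G\subset\Aut(\fg,\kappa)$ be reductive. Let $\fg^\flat$ be the sum of the irreducible submodules of $\fg$ whose duals occur in a tensor power of $\fg$. Thus $G$ is balanced exactly when $\fg^\flat=\fg$. This is the case if $\det(G)$ is finite, since $\fg^*\cong\Lambda^{n-1}\fg\otimes\det^{-1}$ for $n=\dim\fg$.

\begin{lemma}\label{balance}
The space $\fg^\flat$ is a Lie subalgebra, the image of $G$ in $\Aut(\fg^\flat,\kappa)$ is balanced, and $V(\fg,\kappa)^G=V(\fg^\flat,\kappa)^G$.
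\end{lemma}

\begin{proof}
If $W^*$ and $W'^*$ occur in tensor powers of $\fg$, so does the dual of every constituent of $W\otimes W'$. Hence $\fg^\flat$ is a subalgebra. If a tensor product of irreducible submodules of $\fg$ contains a nonzero invariant, then the dual of each factor occurs in the product of the others, so all the factors lie in $\fg^\flat$. This shows both that the action on $\fg^\flat$ is balanced and that $S(\fg)^G=S(\fg^\flat)^G$. Now apply $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degenerate}]
For finite $H$, use Corollaries \ref{sufficient} and \ref{notperfect}. Suppose that $H$ is infinite. Its identity component $K$ is a nontrivial, connected, reductive, normal subgroup of $G$. Let $\fr$ be the solvable radical of $\fg$.

If $K$ acts nontrivially on $\fg/\fr$, then so does some one-dimensional torus in $K$. Apply Proposition \ref{torus}, with $B$ the pullback of the Killing form of $\fg/\fr$, and $E$ a $G$-stable complement to $\fr$.

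If $K$ acts trivially on $\fg/\fr$, consider \eqref{semidirect}, which is now $G$-equivariant. We have $0\neq\fm\subset\fr$ and $\fm=\operatorname{Lie}(K)\cdot\fm$. Every derivation of $\fg$ maps $\fr$ into the largest nilpotent ideal \cite[Chapter III]{J}. So $\fii$ is nilpotent and nonzero. It follows that $M\neq0$, and that $\fii$ is generated by any complement to $[\fii,\fii]$ in $\fii$. Hence $\fg$ is generated by a $G$-submodule isomorphic to $\fp$, and every constituent of a tensor power of $\fg$ occurs in a tensor power of $\fp$.

Let $W\subset M$ be an irreducible $G$-submodule. Since $G$ is balanced, $W^*$ occurs in some $\fp^{\otimes\ell}$. So $W\otimes\fp^{\otimes\ell}$ contains a nonzero invariant, which lifts to an invariant $t\in\fg^{\otimes(\ell+1)}$. Then $\pi(t)\notin\fa^{\otimes(\ell+1)}$, and Proposition \ref{abelian} applies.
\end{proof}

\section{A concrete example: $\fg=\fsl_2$}

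Let $B$ be the trace form on $\fsl_2$, and write $V_k(\fsl_2)=V_k(\fsl_2,B)$. A closed subgroup of $\Aut(\fsl_2)=PSL(2)$ is either reductive or has unipotent radical $\mathbb{G}_a$. By the theorems of Hilbert and Weitzenb\"ock \cite{G}, its invariants on $\fsl_2^{\oplus3}$ are finitely generated. Passing to the Zariski closure does not change the invariants, so Theorem \ref{main} gives the following.

\begin{thm}
For any subgroup $G\subset PSL(2)$, the algebra $V_k(\fsl_2)^G$ is strongly finitely generated if and only if $k\neq0$ or $G$ is finite.
\end{thm}

For $G=PSL(2)$, the classical invariants are generated by inner products and $3\times3$ determinants, so $n=\beta=3$. In \cite[Section 8]{L}, strong generators of weight at most $327$ are found for generic $k$. Theorem \ref{main} shows that weight at most $324$ suffices for every $k\neq0$, including the critical level $k=-2$ and all admissible levels other than $0$. At $k=0$, Proposition \ref{torus} shows that a strong generator is needed in every positive even weight.

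Finally, consider $V_k(\fsl_2)\otimes V_0(\fsl_2)$ with $k\neq0$. By Theorem \ref{degenerate}, its invariant subalgebra under the diagonal $PSL(2)$ is strongly finitely generated, since $H$ is trivial. Its invariant subalgebra under $PSL(2)\times PSL(2)$ is not.

\end{document}
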